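\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Exceptional sequences via commutator forms]{Exceptional sequences on some surfaces isogenous to a higher product via commutator forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.-S. Lee proved that an unmixed surface $(C\times D)/G$ isogenous to a higher product with $p_g=q=0$ carries an exceptional sequence of four line bundles with quasiphantom complement when $G=(\Z/2)^3$ or $(\Z/2)^4$. We give a short proof in which no cocycle is computed.
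\end{abstract}

\maketitle

\section*{Introduction}

An exceptional sequence splits the derived category of a variety into the part it generates and an orthogonal complement. Its length is at most the rank of the Grothendieck group, and it is said to have maximal length when equality holds. B\"ohning, Graf von Bothmer and Sosna \cite{BBS} found a sequence of maximal length on the classical Godeaux surface. Its complement is nonzero, yet has no Hochschild homology and only a finite Grothendieck group. Such a category is called a quasiphantom.

Further examples come from free quotients $S=(C\times D)/G$ with $p_g=q=0$. By the classification of Bauer and Catanese \cite{BC}, the abelian groups which occur are $(\Z/5)^2$, $(\Z/3)^2$, $(\Z/2)^3$ and $(\Z/2)^4$. The first was treated by Galkin and Shinder \cite{GS}, the second by Lee \cite{Lee1}, and the last two by Lee in \cite{Lee2}. In this paper we give a simpler proof of the main theorem of \cite{Lee2}.

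\begin{thm}[Lee]\label{main}
Suppose that $S=(C\times D)/G$ is isogenous to a higher product, of unmixed type, that $p_g=q=0$, and that $G$ is $(\Z/2)^3$ or $(\Z/2)^4$. Then $S$ carries an exceptional sequence of four line bundles. Every such sequence has maximal length, and its orthogonal complement in $D^b(S)$ is a quasiphantom category.
\end{thm}

Lee's idea, which we keep, is to descend box products of $G$-invariant line bundles whose obstructions to being equivariant cancel. In \cite{Lee2} the cancellation is checked on cocycles, which for $(\Z/2)^4$ takes eight $16\times16$ tables. Cohomology is then handled separately, by Beauville's results on theta characteristics and, for $(\Z/2)^4$, a choice of twisting characters. Working with other groups, Lee and Shabalin \cite{LS} later avoided cocycles by using Dolgachev's theorem \cite[Proposition 2.2]{Dol} that every obstruction occurs on a curve (see also \cite{CKKL}). Their method applies to $(\Z/2)^3$. It does not apply to $(\Z/2)^4$: it would need an equivariant line bundle of degree $4$ on one of the curves, and there all equivariant line bundles have degree divisible by $8$.

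The idea of our proof is to let the obstruction itself force the vanishing. We record it as an alternating form on $G$, the commutator form of Mumford's theta group \cite{Mum}. For $G=(\Z/2)^4$ both curves have genus $5$. If an invariant line bundle of degree $4$ has a nondegenerate form, then its $h^0$ is divisible by $4$ and at most $3$, hence zero. So we only need a suitable pencil of nondegenerate forms, and the branch data provide one. The resulting bundles have no cohomology already on $C\times D$, so no characters have to be chosen. The principle of playing representation theory against a bound on $h^0$ was used for fake projective planes in \cite{GKMS}, \cite{GKS}.

For $G=(\Z/2)^3$ we follow the pattern of \cite{LS} with the two acyclic bundles of \cite{Lee2}. Here the simplification is smaller. One direct image computation gives both vanishings, and the case of Dolgachev's theorem that we need is proved by solving five equations in six unknowns. No result of \cite{Lee2}, \cite{LS} or \cite{Dol} is assumed.

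\begin{notations}
Varieties are smooth, connected and projective over $\C$. We write $D^b(X)$ for the bounded derived category of coherent sheaves and $K(X)$ for its Grothendieck group. The group $G$ is an elementary abelian $2$-group, viewed as a vector space over $\F_2$. A sheaf is acyclic if all its cohomology groups vanish, including $H^0$.
\end{notations}

\section{Surfaces isogenous to a higher product}

Throughout, $S$ is as in Theorem \ref{main}. Thus $G$ acts on two curves $C,D$ of genus at least $2$, and the diagonal action is free. From $q=0$ we have $C/G\cong D/G\cong\PP^1$, and from $\chi(\OO_S)=1$ we have $(g_C-1)(g_D-1)=|G|$. Hence the Euler number of $S$ is $4$ and its Betti numbers are $1,0,2,0,1$. The exponential sequence gives
$$\Pic(S)\cong H^2(S,\Z)\cong\Z^2\oplus H_1(S,\Z).$$

As is customary, we take $G$ to act faithfully on both curves (see Remark \ref{faithful}). Point stabilizers are then cyclic, so each branch point of a $G$-cover $X\to\PP^1$ determines a nonzero element of $G$, its stabilizer element. These elements generate $G$ and add up to zero. If there are $r_X$ branch points, the Riemann--Hurwitz formula reads
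\begin{equation}\label{RH}
g_X-1=|G|(r_X-4)/4.
\end{equation}
In particular a $\Z/2$-cover with two branch points and a $(\Z/2)^2$-cover with three branch points are rational. Freeness on $C\times D$ means that $C$ and $D$ share no stabilizer element.

\begin{rmk}\label{faithful}
Faithfulness is no restriction. If $H\subset G$ acts trivially on $C$, it acts freely on $D$, and we may replace $(D,G)$ by $(D/H,G/H)$; likewise with the curves exchanged. The final group is nontrivial and has two disjoint generating sets, so its rank is still $3$ or $4$.
\end{rmk}

We recall the branch data, with a proof in the labelling we shall use.

\begin{lem}[\cite{BC}]\label{data}
Up to exchanging the curves, the stabilizer elements are as follows.

(1) If $G=(\Z/2)^3$, they are $f_1,f_1,f_2,f_2,f_3,f_3$ for $D$ and $e,e,f_1+f_2,f_2+f_3,f_1+f_3$ for $C$, where $f_1,f_2,f_3$ is a basis and $e=f_1+f_2+f_3$.

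(2) If $G=(\Z/2)^4$, they are $e_i$ for $C$ and $f_i=e_i+e_{i+1}$ for $D$, where $i\in\Z/5$ and the only relation among the $e_i$ is $\sum e_i=0$. Both curves have genus $5$.
\end{lem}

\begin{proof}
By \eqref{RH} we have $(r_C-4)(r_D-4)=16/|G|$, with both factors positive.

(1) We may assume $r_C=5$, $r_D=6$. The seven nonzero elements of $G$ add up to zero, so five distinct ones cannot. Hence the list for $C$ is $e,e,u,v,u+v$, with $e,u,v$ a basis. This leaves for $D$ only $f_1=e+u$, $f_2=e+v$, $f_3=e+u+v$. They form a basis, so each occurs a positive even number of times.

(2) Here $r_C=r_D=5$. Five generators with sum zero satisfy no other relation, and in particular are distinct. The nonzero elements other than the $e_i$ are the ten sums $e_i+e_j$, so the elements for $D$ are five edges of a simple graph on five vertices. As they add up to zero, all valencies have the same parity, which must be even since the number of vertices is odd. Thus the graph is an edge-disjoint union of cycles. Having five edges, it is a pentagon.
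\end{proof}

\section{Quasiphantom categories}

In this section we reduce Theorem \ref{main} to the existence of a sequence of length four.

\begin{defi}
Line bundles $E_1,\dots,E_n$ on $S$ form an exceptional sequence if $E_i\otimes E_j^{-1}$ is acyclic whenever $i<j$. (Each $E_i$ is an exceptional object because $p_g=q=0$.) Following \cite{GO}, an admissible subcategory $\A\subset D^b(S)$ is a quasiphantom category if $HH_*(\A)=0$ and $K(\A)$ is finite.
\end{defi}

The next lemma is a known case of Bloch's conjecture \cite{Kim}. We give a direct group ring argument, in the spirit of \cite{IM}.

\begin{lem}\label{points}
All points of $S$ are rationally equivalent.
\end{lem}

\begin{proof}
For $\xi\in\Pic(C)$ and $\zeta\in\Pic(D)$, let $\langle\xi,\zeta\rangle\in CH_0(S)$ be the direct image of $\xi\times\zeta$. This pairing is biadditive, and $\langle g\xi,\zeta\rangle=\langle\xi,g\zeta\rangle$ since each $g\in G$ is its own inverse. For a character $\chi:G\to\{\pm1\}$ put $\epsilon_\chi=\sum_g\chi(g)g\in\Z[G]$. Then $\epsilon_\chi^2=|G|\epsilon_\chi$ and $\sum_\chi\epsilon_\chi=|G|$, so
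$$|G|^3\langle\xi,\zeta\rangle=\sum_\chi\langle\epsilon_\chi\xi,\epsilon_\chi^2\zeta\rangle.$$
Let $\xi\in\Pic^0(C)$. If $\chi$ does not occur in $H^0(K_C)$, then $\epsilon_\chi$ acts on $\Pic^0(C)$ with zero differential, so $\epsilon_\chi\xi=0$. If $\chi$ does occur, then it is nontrivial because $q=0$, and it does not occur in $H^0(K_D)$ because $p_g=0$. In that case $\epsilon_\chi\zeta$ has degree zero and $\epsilon_\chi^2\zeta=0$. So every term vanishes, and the divisibility of $\Pic^0(C)$ gives $\langle\Pic^0(C),\Pic(D)\rangle=0$. Thus the class of the image of $(c,d)$ does not depend on $c$. By symmetry it does not depend on $d$.
\end{proof}

The consequence is standard; compare \cite[Lemma 2.7]{GS}.

\begin{prop}\label{phantom}
An exceptional sequence of four line bundles on $S$ has maximal length. Its orthogonal complement $\A$ is a quasiphantom category, with $K(\A)\cong H_1(S,\Z)\neq0$.
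\end{prop}

\begin{proof}
The Chow groups surject onto the graded pieces of the filtration of $K(S)$ by dimension of support \cite[Example 15.1.5]{Ful}. By Lemma \ref{points}, every class is therefore of the form $m[\OO_S]+[N]+n[\OO_x]$, where $N$ is a line bundle and $x$ is a chosen point. So rank, determinant and Euler characteristic give an isomorphism
$$K(S)\cong\Z\oplus\Pic(S)\oplus\Z\cong\Z^4\oplus H_1(S,\Z).$$
The group $H_1(S,\Z)$ is finite and surjects onto $G$. Both the Grothendieck group and Hochschild homology are additive in semiorthogonal decompositions (for the latter see \cite[Theorem 7.3]{Ku}). Hence $K(S)\cong\Z^4\oplus K(\A)$ and $HH_*(S)\cong\C^4\oplus HH_*(\A)$. The first isomorphism gives $K(\A)\cong H_1(S,\Z)$. The second gives $HH_*(\A)=0$, since $\dim HH_*(S)=\dim H^*(S,\C)=4$ by the Hochschild--Kostant--Rosenberg theorem.
\end{proof}

\section{Commutator forms}

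Let $G$ act on a variety $X$, not necessarily faithfully. Let $L$ be an invariant line bundle, that is, $g^*L\cong L$ for all $g\in G$. Each $g$ lifts to a fibrewise linear automorphism $\tilde g$ of $L$, unique up to a scalar, and the pairs $(g,\tilde g)$ form a central extension of $G$ by $\C^*$. The commutator of two lifts is thus a scalar which depends only on $g,h$ and is multiplicative in each. As $2G=0$, it is a sign, and
$$\tilde g\tilde h=(-1)^{b_L(g,h)}\,\tilde h\tilde g$$
defines an alternating bilinear form $b_L:G\times G\to\F_2$. Tensoring and pulling back lifts shows that
$$b_{L\otimes M}=b_L+b_M,\qquad b_{\varphi^*L}=b_L\quad\text{for an equivariant morphism }\varphi.$$
The following facts are classical (compare \cite[\S1]{Mum}).

\begin{lem}\label{forms}
(1) $L$ admits an equivariant structure if and only if $b_L=0$.

(2) Let $X=\PP^1$ and let $H$ be the kernel of the action. If $H$ has index $2$, then $b_{\OO(1)}=0$. If $H$ has index $4$, then $b_{\OO(1)}$ is the unique nonzero alternating form which factors through $G/H$.

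(3) If $G=(\Z/2)^4$ and $b_L$ is nondegenerate, then $4$ divides $h^0(L)$.
\end{lem}

\begin{proof}
(1) If $b_L=0$, rescale the lifts of a basis so that their squares are the identity. They commute, so they define an action of $G$. The converse is clear.

(2) Elements of $H$ lift to the identity, so the form factors through $G/H$. This settles index $2$. If the index is $4$ and the form is zero, then $G$ has an eigenvector in $H^0(\OO(1))$. Its zero is fixed by the noncyclic group $G/H$, which is impossible.

(3) Take a symplectic basis $g_1,g_2,h_1,h_2$, with lifts of $g_1,g_2$ whose squares are the identity. These two lifts commute and split $H^0(L)$ into four joint eigenspaces. A lift of $h_i$ changes the sign of the $i$-th eigenvalue and preserves the other. So the four spaces have equal dimension.
\end{proof}

Both cases will be settled by the same criterion. The shape of the sequence is that of \cite{Lee2}, and the case $P_1=\OO_C$ is the criterion of \cite{LS}.

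\begin{lem}\label{criterion}
For $i=1,2$ let $P_i$ and $Q_i$ be invariant line bundles on $C$ and $D$ respectively, with $b_{P_i}=b_{Q_i}$. Then $P_i\boxtimes Q_i$ descends to a line bundle $L_i$ on $S$. If $Q_1$, $P_2$ and $P_2\otimes P_1^{\pm1}$ are acyclic, then
\begin{equation}\label{seq}
\OO_S,\quad L_1^{-1},\quad L_2^{-1},\quad(L_1\otimes L_2)^{-1}
\end{equation}
is an exceptional sequence.
\end{lem}

\begin{proof}
The form of $P_i\boxtimes Q_i$ is $b_{P_i}+b_{Q_i}=0$. So this bundle is equivariant, and it descends because the action is free. We need $L_1$, $L_2$ and $L_2\otimes L_1^{\pm1}$ to be acyclic. Each pulls back to a box product with an acyclic factor, which is acyclic by the K\"unneth formula. The cohomology on $S$ is the invariant part of the cohomology on $C\times D$, so it vanishes too.
\end{proof}

\section{$G=(\Z/2)^3$ case}

In the notation of Lemma \ref{data}(1), put
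$$C_1=C/\langle e\rangle,\qquad C_2=C/\langle f_1+f_2,f_2+f_3\rangle,\qquad D_i=D/\langle f_j,f_k\rangle,$$
where $\{i,j,k\}=\{1,2,3\}$. Then $C_1$ is a $(\Z/2)^2$-cover of $\PP^1$ with three branch points, and the other four curves are double covers with two branch points. So all five are rational. Omitting pullbacks from the notation, we define invariant line bundles on $C$ and $D$ by
$$\kappa_C=\OO_{C_1}(-1)\otimes\OO_{C_2}(1),\qquad
\kappa_D=\OO_{D_1}(-1)\otimes\OO_{D_2}(1)\otimes\OO_{D_3}(1).$$
By Lemma \ref{forms}(2), $b_{\kappa_D}=0$, and $b_{\kappa_C}$ is the nonzero form on $G/\langle e\rangle$.

\begin{lem}\label{acyclic3}
The bundles $\kappa_C$ and $\kappa_D$ are acyclic.
\end{lem}

\begin{proof}
Let $X$ be $C$ or $D$, and write $\pi:X\to\PP^1$ and $\pi_i:X_i\to\PP^1$ for the maps to $X/G$. The $\pi_i$ have disjoint branch loci, so their fibre product is smooth. Since $G$ is the product of their Galois groups, the map from $X$ to this fibre product is bijective on unramified fibres, hence an isomorphism. Therefore
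$$\pi_*\kappa_X\cong\pi_{1*}\OO(-1)\otimes\bigotimes_{i>1}\pi_{i*}\OO(1).$$
For $i>1$ we can write $\pi_i(x:y)=(x^2:y^2)$, and then $\pi_{i*}\OO(1)$ is free with basis $x,y$. So $\pi_*\kappa_X$ is a direct sum of copies of the acyclic sheaf $\pi_{1*}\OO(-1)$.
\end{proof}

It remains to cancel the form of $\kappa_C$. We use the count of equations behind Tsen's theorem.

\begin{lem}\label{conic}
There is an invariant line bundle $\eta_D$ on $D$ with $b_{\eta_D}=b_{\kappa_C}$.
\end{lem}

\begin{proof}
Choose a coordinate $z$ on $D/G$ such that $\infty$ is not a branch point. Then $D_i$ is given by $y_i^2=a_i(z)$ with $a_i$ quadratic, and $f_i$ changes the sign of $y_i$ and fixes the other $y_j$. For polynomials $\ell_i(z)$ of degree at most one, the identity
$$a_1\ell_1^2+a_2\ell_2^2+a_3\ell_3^2=0$$
amounts to five homogeneous equations in six unknowns, so it has a nonzero solution. Then $(\ell_1y_1:\ell_2y_2:\ell_3y_3)$ defines a morphism $\varphi$ from $D$ to the conic $\Gamma=\{u_1^2+u_2^2+u_3^2=0\}\cong\PP^1$. It is equivariant if $f_i$ acts on $\Gamma$ by changing the sign of $u_i$, and the kernel of this action is $\langle e\rangle$. By Lemma \ref{forms}(2) we can take $\eta_D=\varphi^*\OO_{\PP^1}(1)$.
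\end{proof}

\begin{thm}\label{rank3}
If $G=(\Z/2)^3$, the bundles $\OO_C\boxtimes\kappa_D$ and $\kappa_C\boxtimes\eta_D$ descend to line bundles $L_1$ and $L_2$ for which \eqref{seq} is exceptional.
\end{thm}

\begin{proof}
Lemmas \ref{acyclic3} and \ref{conic} verify the hypotheses of Lemma \ref{criterion} for $(P_1,Q_1)=(\OO_C,\kappa_D)$ and $(P_2,Q_2)=(\kappa_C,\eta_D)$.
\end{proof}

\section{$G=(\Z/2)^4$ case}

Let $X$ be $C$ or $D$, and let $x_1,\dots,x_5$ be its stabilizer elements, numbered as in Lemma \ref{data}(2). The first four are a basis of $G$. For an alternating form $b$ on $G$ put
$$w_X(b)=\sum_{1\le i<j\le4}b(x_i,x_j)\in\F_2.$$

\begin{lem}\label{exist4}
Every alternating form $b$ is the form of an invariant line bundle on $X$, of degree $0$ if $w_X(b)=0$ and of degree $4$ if $w_X(b)=1$.
\end{lem}

\begin{proof}
Let $\{i,j,k,l\}=\{1,2,3,4\}$. The curve $X/\langle x_k,x_l\rangle$ is a $(\Z/2)^2$-cover of $\PP^1$ with three branch points, so it is rational. Let $\theta_{ij}$ be the pullback to $X$ of its $\OO(1)$. This bundle has degree $4$. By Lemma \ref{forms}(2), its form takes the value $1$ on $\{x_i,x_j\}$ and $0$ on the other pairs of basis vectors. So the product of the $\theta_{ij}$ over the pairs $i<j$ with $b(x_i,x_j)=1$ has form $b$, and its degree is as required modulo $8$. Now tensor with a power of $K_X$, which is equivariant of degree $8$.
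\end{proof}

\begin{lem}\label{acyclic4}
An invariant line bundle $L$ of degree $4$ on $X$ with $b_L$ nondegenerate is acyclic.
\end{lem}

\begin{proof}
Since $g_X=5$, Riemann--Roch gives $h^0(L)=h^1(L)$. This number is at most $3$ by Clifford's theorem, and it is divisible by $4$ by Lemma \ref{forms}(3).
\end{proof}

We apply these lemmas to the forms which are invariant under rotation of the pentagon. For $s,t\in\F_2$ define an alternating form $b_{s,t}$ by
$$b_{s,t}(e_i,e_{i\pm1})=s,\qquad b_{s,t}(e_i,e_{i\pm2})=t\qquad(i\in\Z/5).$$
This respects the relation $\sum e_i=0$, because $2s+2t=0$.

\begin{lem}\label{pencil}
We have $w_C(b_{s,t})=s+t$ and $w_D(b_{s,t})=s$. The form $b_{s,t}$ is nondegenerate unless $s=t=0$.
\end{lem}

\begin{proof}
Expanding $f_i=e_i+e_{i+1}$ gives
$$b_{s,t}(f_i,f_{i+1})=2s+t=t,\qquad b_{s,t}(f_i,f_{i+2})=s+3t=s+t.$$
The pairs $12,23,34$ have difference $\pm1$ modulo $5$, and the pairs $13,24,14$ have difference $\pm2$. Hence $w_C=3s+3t=s+t$ and $w_D=3t+3(s+t)=s$. The Pfaffian in the basis $e_1,\dots,e_4$ is $s^2+st+t^2$, whose only zero over $\F_2$ is $s=t=0$.
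\end{proof}

\begin{thm}\label{rank4}
If $G=(\Z/2)^4$, there are line bundles $L_1$ and $L_2$ on $S$ for which \eqref{seq} is exceptional.
\end{thm}

\begin{proof}
Lemmas \ref{exist4} and \ref{pencil} give invariant line bundles $P_i$ on $C$ and $Q_i$ on $D$ with
\begin{align*}
b_{P_1}=b_{Q_1}&=b_{1,1}, & \deg P_1&=0, & \deg Q_1&=4,\\
b_{P_2}=b_{Q_2}&=b_{0,1}, & \deg P_2&=4, & \deg Q_2&=0.
\end{align*}
The bundles $Q_1$, $P_2$ and $P_2\otimes P_1^{\pm1}$ have degree $4$, and their forms $b_{1,1}$, $b_{0,1}$ and $b_{1,0}$ are nondegenerate. They are acyclic by Lemma \ref{acyclic4}, so Lemma \ref{criterion} applies.
\end{proof}

Theorems \ref{rank3} and \ref{rank4}, together with Proposition \ref{phantom}, prove Theorem \ref{main}.

\begin{rmk}
All the vanishings hold on $C\times D$. Hence, for both groups, the sequence \eqref{seq} stays exceptional when its four terms are twisted by arbitrary characters of $G$. For $G=(\Z/2)^4$, the sequences of \cite{Lee2} are shown there to be exceptional only for suitably chosen characters.
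\end{rmk}

\end{document}
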